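\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short disproof of Belinsky's conjecture]{A Short Disproof of
Belinsky's Conjecture on Ces\`aro Means at Lebesgue Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goginava recently disproved a conjecture of Belinsky by finding a strictly
convex sequence $a_m\leq7m^8$ and an integrable function $f$ whose means
$m^{-1}\sum_{k=1}^mS_{a_k}f$ are unbounded at a Lebesgue point. We give a
one-page proof of this theorem, with no recursive construction. The sequence
is obtained by rounding $m^3$ up to a residue class, and the function is given
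by a single formula. The argument also yields more: $a_m<m^3+2m$, and the
partial sums $S_{a_m}f$ themselves tend to $+\infty$ at the Lebesgue point.
\end{abstract}

\maketitle

\section{Introduction}

For an integrable function $f$ on $\mathbb T=[-\pi,\pi)$, extended
periodically, the Fourier partial sums are given by Dirichlet's formula
\begin{equation}
 S_nf(x)=\frac{1}{2\pi}\int_{-\pi}^{\pi}f(x+t)
 \frac{\sin((n+1/2)t)}{\sin(t/2)}\,dt.
 \label{Dir}
\end{equation}
We call $x$ a Lebesgue point of $f$ when
\begin{equation*}
 \frac{1}{2h}\int_{-h}^{h}|f(x+t)-f(x)|\,dt\longrightarrow0,
 \qquad h\to0+.
\end{equation*}
A sequence $(a_k)$ is convex if its differences $a_{k+1}-a_k$ are
nondecreasing, and strictly convex if they increase strictly.

A problem going back to Zalcwasser \cite{Zal} is to decide for which
increasing sequences $(a_k)$ of positive integers one has
\begin{equation}
 \frac{1}{m}\sum_{k=1}^mS_{a_k}f(x)\longrightarrow f(x),
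 \qquad m\to\infty.
 \label{T}
\end{equation}
The answer depends on whether convergence is required uniformly, almost
everywhere, or at all Lebesgue points.

For convex sequences the uniform problem, which is related to work of Salem
\cite{Sal}, was settled by Carleson \cite{Carl} and by Zagorodni\u{\i} and
Trigub \cite{ZT}: \eqref{T} holds uniformly for all continuous $f$ exactly
when
\begin{equation}
 \log a_k=O(\sqrt k).
 \label{CTZ}
\end{equation}
For integrable $f$, G\'at proved that \eqref{T} holds almost everywhere along
lacunary sequences \cite{Gat1}, but that it can fail almost everywhere along
other sequences \cite{Gat2}.

At Lebesgue points, the case $a_k=k$ of \eqref{T} is the Fej\'er--Lebesgue
theorem, which Goginava \cite{GogPoly} extended to polynomial sequences.
Belinsky \cite{Bel1,Bel2} had earlier shown that a much sparser sequence can
have the same property, and he expected \eqref{CTZ} to govern this problem as
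well.

\begin{conjecture}[Belinsky, 1997]
A convex increasing sequence of positive integers satisfies \eqref{T} for all
$f\in L^1(\mathbb T)$ and all Lebesgue points $x$ of $f$ if and only if it
satisfies \eqref{CTZ}.
\end{conjecture}

Goginava \cite[Theorem 1]{Gog} refuted the ``if'' part. He constructed a
strictly convex increasing sequence with $a_m\leq7m^8$ and an integrable $f$
with a Lebesgue point at $0$ and $f(0)=0$, such that the means in \eqref{T}
are unbounded at $x=0$. This note gives a short proof of his theorem, in the
following stronger form.

\begin{theorem}
\label{main}
One can find a nonnegative $f\in L^1(\mathbb T)$ and a strictly convex
increasing sequence of positive integers $(a_m)$ with the following
properties:
\begin{enumerate}
 \item[(a)] $m^3\leq a_m<m^3+2m$, and in particular $a_m\leq7m^8$, for all
 $m\geq1$;
 \item[(b)] $f(0)=0$, and the origin is a Lebesgue point of $f$;
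 \item[(c)] $S_{a_m}f(0)\to+\infty$, and therefore
 \begin{equation*}
  \lim_{m\to\infty}\frac{1}{m}\sum_{k=1}^mS_{a_k}f(0)=+\infty.
 \end{equation*}
\end{enumerate}
\end{theorem}

The underlying mechanism is taken from \cite{Gog}. A congruence condition on
$n$ makes $\sin((n+1/2)t)$ extremal at many geometrically spaced points, and
$f$ has a narrow spike at each of them, with mass small compared with its
distance from the origin. That a Lebesgue point tolerates such spikes is
classical; compare Faddeev's criterion for singular integrals \cite{Fad} and
the failure of strong summability at Lebesgue points shown by Hardy and
Littlewood \cite{HL}.

In \cite{Gog} the sequence is built recursively in blocks, each with its own
family of points. The function is then assembled by a gliding hump argument,
with blocks and signs selected inductively. We use instead one fixed family,
$\pi/5^r$, whose congruence conditions are compatible with each other. They
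can be met by moving $m^3$ so little that convexity and growth are inherited
from the cubes. Each partial sum is then bounded below by a combination of
harmonic sums, and the kernel of the means is never needed. The proof uses
nothing about Fourier series beyond \eqref{Dir}.

\section{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{Step 1. The sequence.}
Given $m\geq1$, define the integer $N=N(m)$ by $5^{N-1}\leq m<5^N$. Let $a_m$
be the least even integer $n\geq m^3$ such that $5^{N-1}$ divides $2n+1$. The
even integers with this divisibility property form one residue class modulo
$2\cdot5^{N-1}$, and $2\cdot5^{N-1}\leq2m$. Hence
\begin{equation*}
 m^3\leq a_m<m^3+2m<(m+1)^3.
\end{equation*}
This gives (a) and shows that $(a_m)$ is strictly increasing. It is strictly
convex because, for $m\geq2$,
\begin{equation*}
 a_{m+1}-2a_m+a_{m-1}>(m+1)^3-2(m^3+2m)+(m-1)^3=2m>0.
\end{equation*}

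\medskip
\textbf{Step 2. The function and its Lebesgue point.}
For $r=1,2,\ldots$ let
\begin{equation*}
 t_r=\pi5^{-r},\qquad
 H_r=\bigl[t_r,\,t_r+5^{-r^4}\bigr]\subset(5^{-r},5^{1-r}).
\end{equation*}
These intervals are pairwise disjoint. Put
\begin{equation*}
 f(t)=2\pi\sin(t/2)\sum_{r=1}^{\infty}\frac{\mathbf 1_{H_r}(t)}{r|H_r|},
 \qquad t\in\mathbb T.
\end{equation*}
Then $f\geq0$ and $f$ vanishes outside $(0,1)$, so $f(0)=0$. Since
$2\sin(t/2)\leq t<5^{1-r}$ on $H_r$, for every integer $j\geq1$ we have
\begin{equation*}
 \int_0^{5^{1-j}}f(t)\,dt
 \leq\sum_{r\geq j}\frac{\pi5^{1-r}}{r}\leq\frac4j\,5^{1-j}.
\end{equation*}
The case $j=1$ shows that $f\in L^1(\mathbb T)$. For $5^{-j}<h\leq5^{1-j}$ we
get $\frac1{2h}\int_{-h}^h|f(t)|\,dt\leq10/j$, which proves (b).

\medskip
\textbf{Step 3. Divergence of the partial sums.}
Fix $m\geq5$, so that $N=N(m)\geq2$, and write
\begin{equation*}
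 \lambda=a_m+\tfrac12<(m+1)^3\leq5^{3N},\qquad L=(3N)^{1/4}<N.
\end{equation*}
By \eqref{Dir},
\begin{equation*}
 S_{a_m}f(0)=\sum_{r=1}^{\infty}\frac{b_r}{r},
 \qquad\text{where}\quad
 b_r=\frac{1}{|H_r|}\int_{H_r}\sin(\lambda t)\,dt.
\end{equation*}

Suppose that $L\leq r<N$. Then $(2a_m+1)/5^r$ is an integer. It is congruent
to $1$ modulo $4$, because both $2a_m+1$ and $5^r$ are. Thus
\begin{equation*}
 \lambda t_r=\frac\pi2\cdot\frac{2a_m+1}{5^r}\equiv\frac\pi2\pmod{2\pi},
 \qquad\text{while}\qquad
 \lambda|H_r|\leq5^{3N-r^4}\leq1.
\end{equation*}
So $\sin(\lambda t)=\cos(\lambda(t-t_r))\geq\cos1>1/2$ on $H_r$, and
$b_r\geq1/2$.

If $r>3N$, then $0<\lambda t<5^{3N+1-r}\leq1$ on $H_r$, and so $b_r\geq0$.

For all other $r$ we use the trivial bound $b_r\geq-1$. Since
$\sum_{1\leq r<x}1/r=\log x+O(1)$ for $x\geq1$, we obtain
\begin{align*}
 S_{a_m}f(0)
 &\geq\frac12\sum_{L\leq r<N}\frac1r-\sum_{1\leq r<L}\frac1r
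   -\sum_{N\leq r\leq3N}\frac1r\\
 &=\frac12\cdot\frac34\log N-\frac14\log N+O(1)
 =\frac18\log N+O(1),
\end{align*}
with absolute implied constants. As $N(m)\to\infty$, the sequence
$S_{a_m}f(0)$ tends to $+\infty$, and hence so do its arithmetic means. This
is (c).
\end{proof}

\begin{remark}
By \cite[Theorem 1]{GogPoly}, the sequence $a_k=k^3$ satisfies \eqref{T} at
every Lebesgue point of every integrable function. Theorem \ref{main} shows
that this property can be destroyed, without losing strict convexity, by
moving the $k$th term by less than $2k$. Thus the convex sequences with this
property cannot be characterized by any condition that depends only on the
asymptotic equivalence class of $(a_k)$.
\end{remark}

\section*{Declarations}

\noindent\textbf{Data availability.} No data were used in this work.

\end{document}
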